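\documentclass[12pt,a4paper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\de}{\,\mathrm d}
\newcommand{\E}{\mathbb E}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}

\begin{document}

\title{Beyond Gaussians: sharp localization bounds for quantizable probability densities in every Cahill--Glauber ordering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lo Giudice, Leone and Lizzi showed that the Cahill--Glauber map with ordering parameter $s$ sends a Gaussian of inverse width $\lambda$ to a quantum state exactly when $\lambda\le\lambda_c(s)=(1+s)^{-1}$. We determine when this critical Gaussian is the most localized of \emph{all} quantizable densities, in any number of modes, with localization measured by the R\'enyi entropy of order $\alpha$. For $0\le s<1$ this happens if and only if $\alpha\ge2\lambda_c(s)$. The underlying sharp $L^\alpha$ inequality holds for every quantum state, and it joins Lieb's inequality for Wigner functions to his bound on the Wehrl entropy. Equivalently, after a pure-loss channel of transmissivity $\eta$, the vacuum maximizes the $L^\alpha$ norm of the Wigner function ($\alpha>1$) exactly when $\alpha\ge2\eta$. This settles a problem left open after the recent disproof of the Wigner entropy conjecture. For every $s<0$, and not only for the antinormal ordering, no entropic bound survives: there are quantizable densities carried by sets of arbitrarily small volume.
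\end{abstract}

{\em Introduction.---}
A classical state is a probability measure on phase space, and it may be concentrated on as small a set as we like. A quantum state is a positive operator of unit trace, and it is subject to the uncertainty principle. A quantization map must therefore fail to preserve positivity on some classical states, unless it smooths them enough. Which states are lost depends on the operator ordering.

Cahill and Glauber~\cite{CG} introduced a family of orderings labelled by $s\in[-1,1]$, running from the antinormal ($s=-1$) through the symmetric ($s=0$) to the normal one ($s=1$). Lo Giudice, Leone and Lizzi~\cite{LLL} applied these maps to the density $\frac\lambda\pi e^{-\lambda(q^2+p^2)}$ and found that the result is a state if and only if
\begin{equation}\label{eq:line}
\lambda\le\lambda_c(s)=(1+s)^{-1}.
\end{equation}
In particular the Dirac $\delta$ is admissible only at $s=-1$. (For the symmetric ordering see also~\cite{BW}.) For other densities, Ref.~\cite{LLL} gives a necessary condition on the variances. A variance, however, does not detect a density made of many narrow, well separated peaks. It is natural to ask whether the Gaussian on the line~\eqref{eq:line} remains extremal when all densities compete and localization is measured by an entropy.

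The answer is known for two orderings. At $s=1$ it is positive for all R\'enyi orders $\alpha$, by the work of Lieb~\cite{Lieb78} and its extensions~\cite{LS,GHM}. At $s=0$ the question is the Wigner entropy conjecture of Van Herstraeten and Cerf~\cite{VHC}. There the answer is positive for $\alpha\ge2$~\cite{Lieb90,DP}, and it was recently found to be negative for $\alpha<2$~\cite{He,VCC,LQ}.

The orderings in between describe Wigner functions after optical loss, with transmissivity $\eta=(1+s)^{-1}$. The case $\alpha\ge2$ then follows from $s=0$, while He~\cite{He} shows that the Shannon bound fails for every $\eta>1/2$. For $1<\alpha<2$, Ref.~\cite{He} reports from a companion work that the vacuum bound holds at $\eta=\alpha/2$ in two special cases: for states with at most one photon, and for $\alpha$ close to $2$ under a bound on $\Tr(1024^{\hat N}\rho)$. It lists the problem for unrestricted inputs as open.

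In this paper we solve that problem, and so decide for every ordering and every order whether the critical Gaussian is extremal. The proof combines an exact relation between the parameters $s$ and $1/s$ with reverse hypercontractivity.

\medskip
{\em Technical preliminaries.---}
We consider $n$ modes, with $x=(q,p)\in\mathbb R^{2n}$, $z=(q+ip)/\sqrt2$ and $\hbar=1$. The total photon number is $\hat N$, the displacement by $x$ is $\hat T(x)$, and $W_\rho$ is the Wigner function of a state $\rho$. We write
\begin{equation}
G_a(x)=(\pi a)^{-n}e^{-|x|^2/a},\qquad G_a*G_b=G_{a+b},\qquad
\|G_a\|_r=\big[(\pi a)^{1/r-1}r^{-1/r}\big]^n ,
\end{equation}
where $\|h\|_r=(\int|h|^r)^{1/r}$ also for $r<1$. The vacuum has Wigner function $G_1$. The Gaussian of~\cite{LLL} is $G_{1/\lambda}$, so the critical one is $G_{1+s}$.

\begin{definition}[dequantizer and symbol]
For $s\ge0$, the dequantizer and the $s$-symbol of a state $\rho$ are
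\begin{equation}\label{eq:U}
\hat U_s(x)=\frac{1}{[\pi(1+s)]^n}\,\hat T(x)\Big(\frac{s-1}{s+1}\Big)^{\hat N}\hat T(x)^\dagger,\qquad
f_s(x)=\Tr\rho\,\hat U_s(x).
\end{equation}
\end{definition}

We use the following standard facts~\cite{CG}. The symbol is real, bounded and continuous, and it determines $\rho$. One has $f_0=W_\rho$ and $f_{s+a}=f_s*G_a$. The function $f_1$ is the Husimi function, so $f_s$ is a probability density for all $s\ge1$. Our sign of $s$ follows~\cite{LLL}; in quantum optics $f_s$ carries the label $-s$.

\begin{definition}[quantizable measure]
Let $-1\le s\le1$. A probability measure $\mu$ is \emph{$s$-quantizable} if its Cahill--Glauber quantization $\hat\Omega_s(\mu)$ is a state $\rho$. For $s\ge0$ this means that $\mu$ has density $f_s$. For $s<0$ it means that $W_\rho=\mu*G_{|s|}$.
\end{definition}

\begin{definition}[R\'enyi entropy]
For a probability density $f$ and $0<\alpha\le\infty$, let $H_\alpha(f)=\frac1{1-\alpha}\ln\int f^\alpha$, with $H_1(f)=-\int f\ln f$ and $H_\infty(f)=-\ln\|f\|_\infty$. We denote by $H_\alpha^{\min}(s)$ the infimum of $H_\alpha$ over all $s$-quantizable densities.
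\end{definition}

By Jensen's inequality, $H_\alpha(f)$ is nonincreasing in $\alpha$, and it is at most $\ln|E|$ if $f$ vanishes outside a set $E$ of volume $|E|$. For Gaussians, $H_\alpha(G_a)=n\big(\ln\pi a+\frac{\ln\alpha}{\alpha-1}\big)$.

\medskip
{\em Weyl quantization.---}
We first recall the symmetric ordering. Lieb's inequality~\cite{Lieb90} (see~\cite{Gro} for $n$ modes) states that
\begin{equation}\label{eq:lieb}
\|W_\rho\|_\alpha\le\|G_1\|_\alpha,\qquad 2\le\alpha\le\infty .
\end{equation}
It is proved for pure states and extends to mixtures by the triangle inequality.

At $\alpha=2$ the inequality is just $\Tr\rho^2\le(\Tr\rho)^2$, because $\int W_\rho^2=(2\pi)^{-n}\Tr\rho^2$. This case can be read as a statement about two copies of $\rho$. The purity is the mean of the swap operator, and the swap is the photon parity in the difference port of a balanced beam splitter (see e.g.~\cite{Grif}). Refs.~\cite{LG,Hertz} used this fact to study the purity after loss, which for pure inputs is symmetric under $\eta\leftrightarrow1-\eta$, that is, under $s\leftrightarrow1/s$. We will need a version of this symmetry that holds at each point of phase space.

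\medskip
{\em Cahill--Glauber quantization.---}
Define the \emph{critical order}
\begin{equation}
\alpha_c(s)=2\lambda_c(s)=\frac2{1+s}.
\end{equation}
Our main result does not require the symbol to be nonnegative.

\begin{theorem}\label{th:main}
Let $0\le s\le1$ and $\alpha_c(s)\le\alpha\le\infty$. Every $n$-mode state satisfies
\begin{equation}\label{eq:main}
\|f_s\|_\alpha\le\|G_{1+s}\|_\alpha .
\end{equation}
If $s>0$ and $\alpha>1$, equality holds if and only if the state is coherent.
\end{theorem}

The new range is $0<s<1$, $\alpha_c(s)\le\alpha<2$. Two ingredients enter the proof. The first is quantum mechanical, and is proved in Appendix~\ref{app:two}.

\begin{lemma}\label{lem:two}
Let $0<s<1$ and $\delta=\frac12(s^{-1}-s)$, and let $\hat S$ exchange two copies of the system. Then
\begin{equation}\label{eq:op}
\int \hat U_s(y)\otimes\hat U_s(y)\,G_\delta(x-y)\de y=s^{-n}\,\hat S\,\big[\hat U_{1/s}(x)\otimes\hat U_{1/s}(x)\big].
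\end{equation}
Consequently every state satisfies
\begin{equation}\label{eq:two}
(f_s^2*G_\delta)(x)\le s^{-n}f_{1/s}(x)^2\qquad\text{for all }x,
\end{equation}
with equality for pure states.
\end{lemma}

The second ingredient is classical. It is Borell's reverse hypercontractivity~\cite{Borell} together with Nelson's hypercontractivity~\cite{Nelson}, or equivalently a case of the sharp Young inequalities~\cite{BL}. Appendix~\ref{app:heat} proves it by the method of Gross~\cite{Gross}, including the equality cases that we need.

\begin{lemma}\label{lem:heat}
Let $0<a_0<a_1$, let $c\ne0$ satisfy $1+ca_1>0$, and put $r(a)=(1+ca)^{-1}$. Let $h\ge0$ be bounded, continuous and not identically zero. Set $h_{a_0}=h$, $h_a=h*G_{a-a_0}$ for $a>a_0$, and
\[
R(a)=\|h_a\|_{r(a)}\big/\|G_a\|_{r(a)} .
\]
\begin{itemize}
\item[(i)] If $c>0$ and $R(a_1)<\infty$, then $R(a_0)\le R(a_1)$.
\item[(ii)] If $c<0$ and $R(a_0)<\infty$, then $R(a_1)\le R(a_0)$.
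\end{itemize}
In both cases equality holds if and only if $h$ is a multiple of a translate of $G_{a_0}$.
\end{lemma}

The two lemmas fit together as follows. Since $f_{1/s}$ is a probability density, Eq.~\eqref{eq:two} gives
\begin{equation}\label{eq:half}
\|f_s^2*G_\delta\|_{1/2}\le s^{-n}\Big(\int f_{1/s}\Big)^2=s^{-n}.
\end{equation}
Apply Lemma~\ref{lem:heat}(i) to $h=f_s^2$, with $a_0=(1+s)/2$, $a_1=a_0/s$ and $c=1/a_1$. Then $a_1-a_0=\delta$, $r(a_1)=1/2$ and $r(a_0)=\alpha_c/2$. Hence, for $0<s<1$,
\begin{equation}\label{eq:chain}
\|f_s\|_{\alpha_c}^2=\|f_s^2\|_{\alpha_c/2}
\le\frac{\|G_{a_0}\|_{\alpha_c/2}}{\|G_{a_1}\|_{1/2}}\,\|f_s^2*G_\delta\|_{1/2}
\le s^{-n}\,\frac{\|G_{a_0}\|_{\alpha_c/2}}{\|G_{a_1}\|_{1/2}} .
\end{equation}
The vacuum is pure and has $f_s^2\propto G_{a_0}$, so it saturates both inequalities. The right-hand side is therefore $\|G_{1+s}\|_{\alpha_c}^2$, which proves~\eqref{eq:main} at the critical order. Larger orders and the equality cases are treated in Appendix~\ref{app:main}.

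We now return to classical states.

\begin{theorem}\label{th:class}
For any number of modes, the following statements hold.
\begin{itemize}
\item[(a)] If $0\le s\le1$ and $\alpha\ge\alpha_c(s)$, then $H_\alpha^{\min}(s)=H_\alpha(G_{1+s})$. For $s>0$ and $\alpha>1$, the only minimizers are the translates of $G_{1+s}$.
\item[(b)] If $0\le s<1$ and $0<\alpha<\alpha_c(s)$, then
\[
n\ln V_s\le H_\alpha^{\min}(s)<H_\alpha(G_{1+s}),\qquad V_s=2\pi\Big(\frac2{1+s}\Big)^{2s/(1-s)} .
\]
\item[(c)] If $-1\le s<0$, there are purely atomic $s$-quantizable measures, and $s$-quantizable densities that vanish outside a set of arbitrarily small volume. Hence $H_\alpha^{\min}(s)=-\infty$ for every $\alpha$.
\end{itemize}
\end{theorem}

Part (a) is Theorem~\ref{th:main} for nonnegative symbols; the point $s=\alpha=1$ follows from $H_1\ge H_\alpha$ by letting $\alpha\downarrow1$. The lower bound in (b) follows from $H_\alpha\ge H_{\alpha_c}$ and $H_{\alpha_c}(G_{1+s})=n\ln V_s$. The strict upper bound uses the counterexamples of~\cite{He,VCC}, adapted to general $s$ in Appendix~\ref{app:below}. Part (c) is proved in Appendix~\ref{app:neg}. The only case not listed is $s=1$, $\alpha<1$, where the Gaussian is known to be optimal~\cite{LS,GHM}.

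Restricted to Gaussians, part (a) returns the condition $\lambda\le\lambda_c(s)$ of~\cite{LLL}. For a general $s$-quantizable density with $0\le s<1$, H\"older's inequality turns it into a bound on the probability of any measurable region,
\begin{equation}
\int_E f\le\big(|E|/V_s^n\big)^{(1-s)/2}.
\end{equation}
The volume $V_s$ goes from $2\pi$ at $s=0$ to the sharp Wehrl value $2\pi e$ as $s\to1$. Thus the Shannon bound $H_1\ge n\ln V_s$ becomes exact in that limit, whereas~\eqref{eq:lieb} only gives $H_1\ge n\ln[2\pi(1+s)]$. Part (c) shows that these restrictions disappear as soon as $s$ is negative, long before the single $\delta$ becomes admissible.

Let now $\mathcal L_\eta$ be the pure-loss channel of transmissivity $\eta$, acting on every mode.

\begin{corollary}\label{cor:loss}
Let $\alpha>1$ and $0<\eta\le1$. The inequality $\|W_{\mathcal L_\eta(\rho)}\|_\alpha\le\|G_1\|_\alpha$ holds for all $n$-mode states $\rho$ if and only if $\alpha\ge2\eta$.
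\end{corollary}

\begin{proof}
For $\eta\ge1/2$ one has $W_{\mathcal L_\eta(\rho)}(x)=\eta^{-n}f_s(x/\sqrt\eta)$ with $s=(1-\eta)/\eta$, and $\alpha_c(s)=2\eta$. Apply Theorems~\ref{th:main} and~\ref{th:class}(b). For $\eta<1/2$ use $\mathcal L_\eta=\mathcal L_{1/2}\circ\mathcal L_{2\eta}$.
\end{proof}

This is the boundary asked for in~\cite{He}, with no condition on the energy, the number of modes or the Wigner positivity of the input.

Below the critical order, the same method finds the largest norm of a general, possibly signed, symbol up to a factor that does not depend on $n$ (Appendix~\ref{app:sub}).

\begin{proposition}\label{pr:sub}
Let $0<s<1$, $1\le\alpha\le\alpha_c(s)$ and $\beta=2/\alpha-1$. Then, with $0^0=1$,
\[
\frac{K^n}{13}\le\sup_\rho\|f_s\|_\alpha\le K^n,\qquad
K^2=\frac{\beta^\beta(1+\beta)^{1+\beta}}{4s}\left(\frac{2s(1-\beta)}{\pi(1-s^2)}\right)^{1-\beta}.
\]
\end{proposition}

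At $\alpha=1$ this limits the Wigner negativity that can survive loss. For $1/2<\eta<1$ and any input, $\int|W_{\mathcal L_\eta(\rho)}|\le[\eta/(1-\eta)]^{n/2}$, and this is optimal within a factor $13$.

\medskip
{\em Summary and conclusions.---}
We have extended the critical line of~\cite{LLL} from Gaussians to arbitrary probability densities. For $0\le s<1$, the critical Gaussian minimizes the R\'enyi entropy among quantizable densities exactly for $\alpha\ge2\lambda_c(s)$. Lieb's inequalities for the Wigner and Husimi functions sit at the two ends of this curve. For $s<0$ there is no lower bound on any of these entropies.

We have not determined the value of $H_\alpha^{\min}(s)$ in the region of Theorem~\ref{th:class}(b). In particular, the true minimum of the Wigner entropy ($s=0$, $\alpha=1$) remains open, and at that point our lower bound coincides with the known value $\ln2\pi$ per mode~\cite{DP}.

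\appendix

\section{Gaussian convolutions}\label{app:heat}

We prove Lemma~\ref{lem:heat}. We use the logarithmic Sobolev inequality~\cite{Gross} with Carlen's equality cases~\cite{Carlen}, in the form of~\cite[Theorem 8.14]{LL}. If $b>0$ and $u$ is a probability density on $\mathbb R^{2n}$ with $I(u)=\int|\nabla u|^2/u<\infty$, then
\begin{equation}\label{eq:lsi}
\Lambda_b(u):=\frac b4I(u)-\int u\ln u-n(2+\ln\pi b)\ge0,
\end{equation}
with equality if and only if $u$ is a translate of $G_b$.

\emph{Integrability.} Let $r_*=\min\{r(a_0),r(a_1)\}$. The function $h_{a_1}$ is bounded and $\int h_{a_1}^{r_*}<\infty$. In case (i) this is the hypothesis, and in case (ii) it follows from Young's inequality, since $r_*=r(a_0)>1$.

For $a>a_0$ the function $h_a$ is smooth and positive, and $\partial_ah_a=\frac14\Delta h_a$. For $a$ in a compact subset of $(a_0,a_1]$ we have $G_{a-a_0}\le CG_{a_1-a_0}$, and so $h_a\le Ch_{a_1}$. Moreover, H\"older's inequality and the boundedness of $h$ give, for $0<\epsilon<1$,
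\[
|\nabla h_a(x)|+|\Delta h_a(x)|\le C\int(1+|y|^2)\,G_{a-a_0}(y)\,h(x-y)\de y\le C_\epsilon\,h_a(x)^{1-\epsilon}.
\]
On a compact subset of $(a_0,a_1)$, choose $\epsilon$ with $r(a)-2\epsilon\ge r_*$. Writing $r=r(a)$, each of
\[
h_a^r(1+|\ln h_a|),\qquad h_a^{r-1}|\nabla h_a|,\qquad h_a^{r-1}|\Delta h_a|,\qquad h_a^{r-2}|\nabla h_a|^2
\]
is then bounded by $Ch_{a_1}^{r_*}$. This justifies the differentiation and the integration by parts that follow.

\emph{Monotonicity.} Put $u_a=h_a^r/\int h_a^r$. Since $r'=-cr^2$ and $1-r=car$,
\[
\frac{\mathrm d}{\mathrm da}\ln\|h_a\|_{r(a)}=\frac{r'}{r^2}\int u_a\ln u_a+\frac{1-r}{4r^2}I(u_a)
=c\Big[\frac a{4r}I(u_a)-\int u_a\ln u_a\Big].
\]
When $h_a=G_a$ we have $u_a=G_{a/r}$, and the bracket equals $n(2+\ln(\pi a/r))$. Subtracting,
\begin{equation}\label{eq:flow}
\frac{\mathrm d}{\mathrm da}\ln R(a)=c\,\Lambda_{a/r}(u_a),\qquad a_0<a<a_1 .
\end{equation}
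By~\eqref{eq:lsi}, $R$ is nondecreasing on this interval if $c>0$, and nonincreasing if $c<0$.

\emph{Endpoints.} As $a\uparrow a_1$, dominated convergence gives $R(a)\to R(a_1)$. As $a\downarrow a_0$, we have $h_a\to h$ pointwise. In case (i), Fatou's lemma gives $R(a_0)\le\liminf R(a)$. In case (ii), $\|h_a\|_{r(a)}\le\|h\|_{r(a)}\to\|h\|_{r(a_0)}$ gives $\limsup R(a)\le R(a_0)$. Both inequalities follow.

\emph{Equality.} If $R(a_0)=R(a_1)$, then $R$ is constant. By~\eqref{eq:flow} and~\eqref{eq:lsi}, at any interior point $h_a$ is a multiple of a translate of $G_a$. Convolution with a Gaussian is injective on bounded functions, so $h$ is a multiple of a translate of $G_{a_0}$. The converse is immediate.

\section{$s$-ordered quantization}

Throughout this appendix, $t=(1-|s|)/(1+|s|)$.

\subsection{Two copies of a state}\label{app:two}

We prove Lemma~\ref{lem:two}. By displacement covariance we may take $x=0$, and we write $\hat U_s=\hat U_s(0)$. In a state of the two copies with Wigner function $W(u,v)$, the mean of the left-hand side of~\eqref{eq:op} is
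\[
\iint W(u,v)\int G_s(u-y)\,G_s(v-y)\,G_\delta(y)\de y\de u\de v .
\]
With $u_\pm=(u\pm v)/\sqrt2$ we have $G_s(u-y)G_s(v-y)=G_s(u_-)G_s(u_+-\sqrt2\,y)$. The inner integral is therefore
\[
G_s(u_-)\,G_{s+2\delta}(u_+)=G_s(u_-)\,G_{1/s}(u_+).
\]
The variables $u_\pm$ are the phase-space coordinates of the sum and difference modes $(\hat a_j\otimes1\pm1\otimes\hat a_j)/\sqrt2$. As the state was arbitrary, the left-hand side of~\eqref{eq:op} equals $\hat U_s^{(-)}\hat U_{1/s}^{(+)}$, where the superscripts indicate the modes acted upon.

From~\eqref{eq:U},
\[
\hat U_{1/s}=\Big[\frac s{\pi(1+s)}\Big]^nt^{\hat N},\qquad \hat U_s=s^{-n}(-1)^{\hat N}\hat U_{1/s}.
\]
The photon numbers $\hat N_\pm$ of the new modes add up to the total photon number, so $\hat U_{1/s}^{(-)}\hat U_{1/s}^{(+)}=\hat U_{1/s}\otimes\hat U_{1/s}$. Also $(-1)^{\hat N_-}=\hat S$, since both operators fix the vacuum and the sum modes and reverse the sign of the difference modes. This proves~\eqref{eq:op}.

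Now take the mean of~\eqref{eq:op} in $\rho\otimes\rho$, and put $M=\hat U_{1/s}(x)^{1/2}\rho\,\hat U_{1/s}(x)^{1/2}\ge0$. We obtain
\[
(f_s^2*G_\delta)(x)=s^{-n}\Tr M^2\le s^{-n}(\Tr M)^2=s^{-n}f_{1/s}(x)^2 .
\]
If $\rho$ is pure, $M$ has rank one and equality holds.

\subsection{At and above the critical order}\label{app:main}

We complete the proof of Theorem~\ref{th:main}. The case $s=0$ is~\eqref{eq:lieb}, and $s=\alpha=1$ is the normalization of the Husimi function. Coherent states always give equality. We will use the following remark: if $|f_\sigma|$ is a multiple of a translate of $G_{1+\sigma}$ for some $\sigma\ge0$, then $\rho$ is coherent. Indeed, $f_\sigma$ is then continuous and never zero, so it has constant sign. Since the symbol determines the operator, $\rho$ is a multiple of a coherent-state projector, and $\Tr\rho=1$.

\emph{Case $0<s<1$, $\alpha=\alpha_c(s)$.} The inequality is~\eqref{eq:chain}. Equality forces equality in Lemma~\ref{lem:heat}(i). Then $f_s^2$ is a multiple of a translate of $G_{(1+s)/2}$, and the remark applies.

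\emph{Case $0<s\le1$, $\alpha_c(s)<\alpha<\infty$.} Define $c<0$ by $1+c(1+s)=1/\alpha$, and let $r(a)=(1+ca)^{-1}$. We claim that, for some $\sigma\in[0,s)$,
\begin{equation}\label{eq:start}
\|f_\sigma\|_{r(1+\sigma)}\le\|G_{1+\sigma}\|_{r(1+\sigma)} .
\end{equation}
If $r(1)\ge2$, take $\sigma=0$ and use~\eqref{eq:lieb}. Otherwise, the continuous function $r(1+\sigma)-\alpha_c(\sigma)$ is negative at $\sigma=0$ and positive at $\sigma=s$. At one of its zeros the previous case gives~\eqref{eq:start}.

Apply Lemma~\ref{lem:heat}(ii) to $h=|f_\sigma|$, with $a_0=1+\sigma$ and $a_1=1+s$. Since $|f_s|\le h_{a_1}$,
\[
\|f_s\|_\alpha/\|G_{1+s}\|_\alpha\le R(a_1)\le R(a_0)\le1 .
\]
Equality forces $R(a_1)=R(a_0)$, and the remark applies again.

\emph{Case $0<s\le1$, $\alpha=\infty$.} Let $P(x)=\bra0\hat T(x)^\dagger\rho\,\hat T(x)\ket0$. By~\eqref{eq:U},
\[
|f_s(x)|\le G_{1+s}(0)\,\big[P(x)+t(1-P(x))\big]\le G_{1+s}(0).
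\]
Since $t<1$, equality of the suprema requires $\sup P=1$. The function $P$ is continuous and vanishes at infinity, so this value is attained and $\rho$ is coherent.

\subsection{Below the critical order}\label{app:below}

We prove the strict inequality in Theorem~\ref{th:class}(b). The family of states and the positivity argument are those of~\cite{He}; see also~\cite{VCC}. Entropies add over tensor products, so it is enough to treat $n=1$ and put the other modes in the vacuum. For $k\ge1$ and $\epsilon^2\le3/4$, consider the state
\[
\rho=(1-\epsilon^2)\ket0\bra0+\epsilon^2\ket k\bra k+\frac\epsilon2\big(\ket0\bra k+\ket k\bra0\big).
\]
Let $\zeta=\alpha_cz$, and note that $\alpha_c=1+t$. The normally ordered form of~\eqref{eq:U} is $[\pi(1+s)]^{-1}:\!e^{-\alpha_c(\hat a^\dagger-\bar z)(\hat a-z)}\!:$, which gives
\[
\sum_{j,l}\frac{v^jw^l}{\sqrt{j!\,l!}}\bra j\hat U_s(x)\ket l=G_{1+s}(x)\,e^{v\zeta+w\bar\zeta-tvw}.
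\]
Therefore $f_s=G_{1+s}\,g$, where
\[
g=1+\epsilon A+\epsilon^2(B-1),\qquad A=\frac{\operatorname{Re}\zeta^k}{\sqrt{k!}},\qquad
B=\sum_{j=0}^k\binom kj(-t)^{k-j}\frac{|\zeta|^{2j}}{j!}.
\]
We have $|\epsilon A|\le\frac12+\epsilon^2|\zeta|^{2k}/(2\,k!)$. The polynomial $B-1-|\zeta|^{2k}/(2\,k!)$ in $|\zeta|^2$ has a positive leading coefficient, so it is bounded below. Hence $g\ge1/4$ for small $\epsilon$, and $f_s$ is an $s$-quantizable density.

Let $\E$ denote the average with respect to $G_{(1+s)/\alpha}$. Then $\zeta$ has a uniform phase, and $|\zeta|^2$ is exponentially distributed with mean $m=\alpha_c/\alpha>1$. Thus
\[
\E A=0,\qquad \E A^2=m^k/2,\qquad \E B=(m-t)^k .
\]
The difference $H_\alpha(f_s)-H_\alpha(G_{1+s})$ equals $(1-\alpha)^{-1}\ln\E g^\alpha$ for $\alpha\ne1$. For $\alpha=1$ it equals $\alpha_ck\epsilon^2-\E(g\ln g)$, because $\int|x|^2f_s=1+s+2k\epsilon^2$.

The functions $y^\alpha$ (here $\alpha<2$) and $y\ln y$ have bounded third derivatives on $[1/4,\infty)$, and $A$ and $B$ have finite moments. We may therefore expand under the average. Using $m-t-1=m(1-\alpha)$, we find in both cases
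\[
H_\alpha(f_s)-H_\alpha(G_{1+s})=\alpha\epsilon^2\Big[m\sum_{j=0}^{k-1}(m-t)^j-\frac{m^k}4\Big]+O(\epsilon^3).
\]
Since $0<t\le1<m$, the sum is $o(m^k)$ as $k\to\infty$. Choosing first $k$ large and then $\epsilon$ small makes the difference negative.

\subsection{Negative values of $s$}\label{app:neg}

We prove Theorem~\ref{th:class}(c). For $s<0$ the quantizer
\[
\hat D_s(x)=(1+t)^n\,\hat T(x)(-t)^{\hat N}\hat T(x)^\dagger
\]
has unit trace, and its trace norm is finite and independent of $x$. Its Wigner function is $G_{|s|}(\cdot-x)$, so $\hat\Omega_s(\mu)=\int\hat D_s\de\mu$. Choose $\nu$ with $\nu+|s|>1/|s|$. Then
\[
\tau:=\hat\Omega_s(G_\nu)=(1-\theta)^n\theta^{\hat N},\qquad \theta=\frac{\nu+|s|-1}{\nu+|s|+1}>t .
\]

Set $\hat A(x)=\tau^{-1/2}\hat T(x)\,t^{\hat N/2}$. Its squared Hilbert--Schmidt norm is $\Tr[\tau^{-1}\hat T(x)t^{\hat N}\hat T(x)^\dagger]$. The thermal state $(1-t)^nt^{\hat N}$ is a Gaussian mixture of coherent states $\ket z$ with $\E|z_j|^2=t/(1-t)$, and $\bra z\theta^{-\hat N}\ket z=e^{(1/\theta-1)|z|^2}$. The squared norm is thus a Gaussian integral. It converges because $t<\theta$, and it is continuous in $x$.

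The Fock matrix elements of $\hat A(x)$ are also continuous. In a Hilbert space, weak continuity together with continuity of the norm implies norm continuity, so $\hat A(x)$ is continuous in Hilbert--Schmidt norm. It follows that
\[
\hat D_s(x)=\tau^{1/2}\hat B(x)\,\tau^{1/2},\qquad \hat B(x)=(1+t)^n\hat A(x)(-1)^{\hat N}\hat A(x)^\dagger,
\]
where $\hat B(x)$ is bounded, self-adjoint and continuous in operator norm.

Divide phase space into unit cubes. By uniform continuity, each of them splits into finitely many smaller cubes $Q$ such that $\|\hat B(x)-\hat B(y)\|\le1/2$ for $x,y\in Q$. Let $\mu$ be \emph{any} probability measure with $\mu(Q)=\int_QG_\nu$ for all these cubes. For each $Q$,
\[
\Big\|\int_Q\hat B\de\mu-\int_Q\hat B\,G_\nu\de x\Big\|\le\frac{\mu(Q)}2,
\qquad\text{so}\qquad
\int_Q\hat D_s\de\mu\ge\int_Q\hat D_s\,G_\nu\de x-\frac{\mu(Q)}2\,\tau .
\]
The sums over $Q$ converge in trace norm, and give $\hat\Omega_s(\mu)\ge\tau/2\ge0$. Hence $\mu$ is $s$-quantizable.

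Placing the mass of each cube at its centre gives a purely atomic measure. Spreading the mass of the $j$th cube uniformly over a subset of volume at most $2^{-j}\epsilon$, for $j=1,2,\dots$, gives a density carried by a set of volume at most $\epsilon$. This density has $H_\alpha\le\ln\epsilon$ for all $\alpha$.

\subsection{Signed symbols below the critical order}\label{app:sub}

We prove Proposition~\ref{pr:sub}. Suppose first that $\alpha>1$, so that $s\le\beta<1$. Put $a_1=\delta/(1-\beta)$, $a_0=\beta a_1$ and $c=1/a_1$. Then $a_1-a_0=\delta$, $r(a_0)=\alpha/2$ and $r(a_1)=1/2$. Lemma~\ref{lem:heat}(i) and~\eqref{eq:half} give
\[
\|f_s\|_\alpha^2\le s^{-n}(4\pi a_1)^{-n}\|G_{a_0}\|_{\alpha/2}=K^{2n}.
\]

For the lower bound, let $\nu=2a_1-1/s$, which is at least $1$ because $\beta\ge s$. Let $\tau$ be the thermal state with Wigner function $G_\nu$; its $1/s$-symbol is $G_{2a_1}$. Put $F(x)=\Tr[(\tau\hat U_s(x))^2]$. Taking the trace of~\eqref{eq:op} against $(\tau\otimes\tau)\hat S$ gives
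\[
F*G_\delta=s^{-n}G_{2a_1}^2=s^{-n}(4\pi a_1)^{-n}G_{a_1}.
\]
As $F$ is bounded and continuous, $F=s^{-n}(4\pi a_1)^{-n}G_{a_0}$, and so $\|F\|_{\alpha/2}=K^{2n}$.

Let $\ket\psi=\sum_k\xi_k\,\tau^{1/2}\ket k$, where the $\xi_k$ are independent standard complex Gaussians, and let $Y(x)=\bra\psi\hat U_s(x)\ket\psi$. By Wick's formula,
\[
\E Y(x)^2=(\Tr\tau\hat U_s(x))^2+F(x)\ge F(x),\qquad \E\|\psi\|^4=1+\Tr\tau^2\le2 .
\]
Gaussian polynomials of degree at most two, and their $L^2$ limits, satisfy $(\E Y^4)^{1/4}\le3(\E Y^2)^{1/2}$~\cite[Chapter 5]{Janson}. By H\"older's inequality this implies $\E|Y|\ge(\E Y^2)^{1/2}/9$. Writing $\Gamma=\sup_\rho\|f_s\|_\alpha$ and using $1\le\alpha\le2$, we get
\[
9^{-\alpha}K^{n\alpha}=9^{-\alpha}\int F^{\alpha/2}\le\E\int|Y|^\alpha\le\Gamma^\alpha\,\E\|\psi\|^{2\alpha}\le2^{\alpha/2}\,\Gamma^\alpha .
\]
Hence $\Gamma\ge K^n/(9\sqrt2)>K^n/13$.

For $\alpha=1$ we have $K=s^{-1/2}$. The Cauchy--Schwarz inequality and~\eqref{eq:two} give
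\[
\int|f_s|=\int|f_s|*G_\delta\le\int(f_s^2*G_\delta)^{1/2}\le s^{-n/2}.
\]
For the lower bound, repeat the construction with any large $a_1$ and $a_0=a_1-\delta$. Then $\|F\|_{1/2}=s^{-n}(a_0/a_1)^n$, and we let $a_1\to\infty$.

\end{document}
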